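\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\un}[1]{\underline{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Closest multiplication tables of groups, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group, Vojt\v{e}chovsk\'y and Wanless determined how many entries of its multiplication table must be changed to obtain another group table, and which isomorphism types arise from a minimal change. Their proof depends on several months of computer search. We give a self-contained proof that uses no computer.
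\end{abstract}

\maketitle

\section{Introduction}

Let $f:G\to H$ be a map between finite groups. Call a pair $(x,y)\in G\times G$ a \emph{cell}, with \emph{entries} $x$, $y$, $xy$. The cell is \emph{good} if $f(xy)=f(x)f(y)$ and \emph{bad} otherwise. Let $\dist(f)$ be the number of bad cells. When $f$ is a bijection, $x*y=f^{-1}(f(x)f(y))$ is a second group operation on $G$, and $\dist(f)$ is the Hamming distance between the two multiplication tables. All group operations on $G$ arise in this way.

Let $\delta(G)$ be the least positive value of $\dist(f)$ over all groups $H$ and all bijections $f:G\to H$. If $f$ attains it, we say that $f$, $G(*)$ and $H$ are \emph{closest}. The problem is \emph{to find $\delta(G)$ and a closest table of each isomorphism type that occurs}.

\subsection{The context}

For a nontrivial abelian group $O$ of odd order, the generalized dihedral group $D(O)$ is the set $O\times\Z_2$ with product $(x,i)(y,j)=(x+(-1)^iy,\,i+j)$. For $G$ of order $n$, put
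\[
\delta_0(G)=\begin{cases}
6n-18&\text{if $n$ is odd},\\
6n-20&\text{if $G\cong D(O)$ for some $O$},\\
6n-24&\text{otherwise.}
\end{cases}
\]
Dr\'apal \cite{Dr92} proved that $\delta(G)=\delta_0(G)$ for $n\ge51$. He also showed that nonisomorphic $2$-groups are at distance at least $n^2/4$ \cite{Dr00}, and found two constructions attaining this distance; see \cite{Dr03,DZ}, and \cite{Zh} for searches in small orders. Vojt\v{e}chovsk\'y \cite{Vo} treated prime orders with the aid of a computer.

The full solution is due to Vojt\v{e}chovsk\'y and Wanless \cite{VW}. They handle $n\le22$ by exhaustive search. For $23\le n\le50$ they eliminate several hundred parameter sets by inequalities, further searches and computed bounds on rainbow matchings.

Our starting point is Coppersmith's analysis \cite{BCLR} of the homomorphism test of Blum, Luby and Rubinfeld \cite{BLR}. Ivanyos, Le Gall and Yoshida \cite{ILY} deduced from it that nonisomorphic groups are at distance at least $2n^2/9$. Together with Dr\'apal's results, this method readily settles $n\ge24$, and we claim no novelty for that step. The work lies in the smaller orders, which contain all the exceptions. There we sharpen Coppersmith's inequality for bijections, and show that its relevant cases of equality come from carries in addition with balanced digits. Carries were connected with homomorphism testing by Diaconis, Shao and Soundararajan \cite{DSS}.

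\subsection{The content}

Section \ref{Sc:Main} states the theorem. Section \ref{Sc:Tools} reproves the few elementary facts that we need from \cite{Dr92,VW}. The main inequality is in Section \ref{Sc:Ineq}, and its case of equality is in Section \ref{Sc:Carries}. In Section \ref{Sc:Quarter} these settle all but ten groups, namely $S_3$, $D_{10}$, $D_{14}$, $A_4$ and $C_p$ for primes $5\le p\le19$. Those are treated in Section \ref{Sc:Stubborn}. Section \ref{Sc:Constr} exhibits the closest tables.

We assume only textbook material: the lists of groups of small order, basic representation theory, and the Cauchy--Davenport inequality $|X+Y|\ge\min\{p,|X|+|Y|-1\}$ for nonempty $X,Y\subseteq\Z_p$.

\section{Main result}\label{Sc:Main}

\begin{theorem}[Vojt\v{e}chovsk\'y and Wanless]\label{Th:Main}
Let $G$ be a group of order $n\ge4$.
\begin{itemize}
\item If $n\notin\{4,6,7,8,9,10,12,14,15,16,18,21\}$, then $\delta(G)=\delta_0(G)$, every closest group is isomorphic to $G$, and some transposition of $G$ is a closest map.
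\item For the other orders, $\delta(G)$ and the types of the closest groups are given in Table \ref{Tb:Main}. A closest table of each type is constructed in Section \ref{Sc:Constr}. If $n$ is a power of two or $G\cong C_3\times S_3$, it comes from Dr\'apal's cyclic or dihedral construction.
\end{itemize}
Consequently:
\begin{itemize}
\item $\delta(G)<\delta_0(G)$ exactly for $S_3$, $C_6$, $C_{10}$, $C_{14}$, $C_{21}$, and the groups of order $7$, $8$, $9$, $12$, $15$, $16$, $18$ other than $A_4$.
\item Several types are closest exactly for $C_9$, $D_{10}$, $D_{18}$, $C_{18}$, $C_6\times C_3$ and the groups of order $8$ and $16$.
\item The type of $G$ itself fails to be closest exactly for $C_4$, $C_2^2$, $S_3$, $Q_8$, $C_2^3$, $C_3^2$, $C_2^4$ and $D(C_3^2)$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The exceptional orders. The groups of order $16$, on the right, all have $\delta(G)=64$ and are numbered as in \cite{VW}.}\label{Tb:Main}
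\scriptsize
\[
\begin{array}[t]{r|l|r|l}
n&G&\delta(G)&\text{closest types}\\ \hline
4&C_4&4&C_2^2\\
&C_2^2&4&C_4\\
6&C_6&8&C_6\\
&S_3&12&C_6\\
7&C_7&18&C_7\\
8&C_8&16&C_8,\ C_4\times C_2\\
&C_4\times C_2&16&\text{all five}\\
&D_8&16&\text{all but }C_8\\
&Q_8,\ C_2^3&16&C_4\times C_2,\ D_8\\
9&C_9&18&C_9,\ C_3^2\\
&C_3^2&18&C_9\\
10&C_{10}&24&C_{10}\\
&D_{10}&40&C_{10},\ D_{10}\\
12&A_4&48&A_4\\
&\text{others}&32&G\\
14&C_{14}&48&C_{14}\\
&D_{14}&64&D_{14}\\
15&C_{15}&50&C_{15}\\
18&C_{18},\ C_6\times C_3&72&C_{18},\ C_6\times C_3\\
&D_{18}&72&D_{18},\ D(C_3^2)\\
&D(C_3^2)&72&D_{18}\\
&C_3\times S_3&81&C_3\times S_3\\
21&C_{21}&98&C_{21}\\
&C_7\rtimes C_3&108&C_7\rtimes C_3
\end{array}
\qquad
\begin{array}[t]{r|l|l}
&G&\text{closest types}\\ \hline
1&C_{16}&1,2,5\\
2&C_4^2&1,2,3,4,5,10\\
3&C_2^2\rtimes C_4&2,3,4,6,8,10,11\\
4&C_4\rtimes C_4&2,3,4,6,9,10,11,12\\
5&C_8\times C_2&1,2,5,6,10\\
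6&M_{16}&3,4,5,6,13\\
7&D_{16}&7,8,9,11\\
8&QD_{16}&3,7,8,9,13\\
9&Q_{16}&4,7,8,9,12\\
10&C_4\times C_2^2&2,3,4,5,10,11,12,13,14\\
11&C_2\times D_8&3,4,7,10,11,12,13,14\\
12&C_2\times Q_8&4,9,10,11,12,13\\
13&C_4\circ D_8&6,8,10,11,12,13\\
14&C_2^4&10,11
\end{array}
\]
\end{table}

\begin{remark}
The group $S_3$ is missing from the first of the three lists in \cite{VW}, although the value $\delta(S_3)=12<16$ appears there. The tables of \cite{VW} also record distances between types that are not closest. These play no part in the theorem, and we do not recompute them.
\end{remark}

\section{Structural tools}\label{Sc:Tools}

Fix a bijection $f:G\to H$ between groups of order $n$. Write $d=\dist(f)$, and let $d_a$ be the number of bad cells $(a,x)$ in row $a$. The \emph{color} of $(a,x)$ is $c_a(x)=f(ax)f(x)^{-1}$. For $(a,b)\in G\times H$ let
\[
\|(a,b)\|=|\{x\in G;\;c_a(x)\ne b\}|,\qquad\text{so that}\qquad d_a=\|(a,f(a))\|.
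\]
The lemmas of this section are essentially in \cite{Dr92,VW}.

\begin{lemma}\label{Lm:Rows}
\begin{enumerate}
\item[(i)] The function $\|\cdot\|$ is subadditive and invariant under inversion, and it equals $n$ on the nonidentity elements of $G\times1$ and $1\times H$. If a cell is bad for a map $\psi:G\to H$, the sum of $\|(a,\psi(a))\|$ over its three entries $a$ is at least $n$.
\item[(ii)] If $f(1)=1$, then $K=\{a;\;d_a=0\}$ is a subgroup on which $f$ is a homomorphism. Each right coset of $K$ is mapped onto a right coset of $f(K)$, and $d_a$ is constant on it.
\item[(iii)] If $a$, $b$ have the same order, then $\|(a,b)\|$ is $0$ or at least $3$, and for involutions it is $0$ or at least $4$. If their orders are $i<j$, in either arrangement, then $\|(a,b)\|\ge(n/j)\lceil j/i\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\|g\|$ counts the points that leave the graph of $f$ under left multiplication by $g$. This gives the first sentence of (i). For the second, note that the product $(x,\psi(x))(y,\psi(y))(xy,\psi(xy))^{-1}$ is a nonidentity element of $1\times H$. Part (ii) follows from (i).

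Also, $\|(a,b)\|$ is the Hamming distance between the permutations $x\mapsto ax$ and $x\mapsto f^{-1}(bf(x))$. Distinct permutations of the same parity differ in at least three places, and distinct perfect matchings in at least four. If $i<j$, then no $i$ consecutive steps along a $j$-cycle can all be steps of a permutation of order $i$.
\end{proof}

\begin{lemma}\label{Lm:Count}
Suppose that a map on $G$ differs from a homomorphism exactly on a set $W$ of size $\ell$, and that $T$ cells have all entries in $W$. Then $3\ell(n-2\ell)+3T$ cells have exactly one entry in $W$, and they are all bad.
\end{lemma}
\begin{proof}
Any two entries of a cell determine the third. Apply inclusion and exclusion.
\end{proof}

\begin{lemma}\label{Lm:Transp}
A transposition $f$ of $G$ has $d\ge\delta_0(G)$, and $d\ge6n-15$ if it moves $1$. If $n\ge5$, some transposition has $d=\delta_0(G)$.
\end{lemma}
\begin{proof}
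Let $f=(u\ v)$ and $W=\{u,v\}$. If $1\in W$ then $T\ge3$, so $d\ge 6n-15$. If $T=2$ then $d\ge6n-18$. If $T=1$, say $v=u^2$ and $u^3\ne1$, then $(u,u)$, $(v,u^{-1})$, $(u^{-1},v)$ are three further bad cells, and again $d\ge6n-18$. If $T=0$, the twelve cells with two entries in $W$ give
\[
d=6n-24+2[u^2\ne v^2]+2[uv\ne vu]+4[(u^{-1}v)^2\ne1],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. For odd $n$ the first and third conditions hold. In $D(O)$ either the third holds or the first two do. This proves the lower bounds.

For equality when $n$ is odd, take $v=u^{-1}$. (If $u^3=1$, then $T=2$ and $f$ is an automorphism of $\langle u\rangle$, so there are no further bad cells.) In $D(O)$ take $1\ne u\in O$ and $v\notin O$. Otherwise take an involution $t$, an element $u\notin\langle t\rangle$ commuting with $t$, and $v=ut$. If there were no such $u$, then $\langle t\rangle$ would be a Sylow subgroup acting without fixed points on a normal complement $O$. It would invert $O$, giving $G\cong D(O)$.
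\end{proof}

\begin{lemma}\label{Lm:One}
If $n\ge4$ and $f$ is closest, then $f(1)=1$.
\end{lemma}
\begin{proof}
Suppose $f(u)=1$ with $u\ne1$. All cells in the rows and columns $1$, $u$ are bad. Exchanging $f(1)$ and $f(u)$ repairs the $2n-1$ cells of row and column $1$. It spoils at most $2(n-2)$ cells, since a spoiled cell has product $1$ or $u$. The new map must therefore be an isomorphism, so $d\ge6n-15$. But $\delta(G)\le6n-18$ for $n\ge5$, and $\delta(G)\le4$ for $n=4$ by Section \ref{Sc:Constr}.
\end{proof}

\section{Inequalities}\label{Sc:Ineq}

From here to the end of Section \ref{Sc:Stubborn}, $n\ge 4$ and $f$ is closest. Put
\[
e(a)=\min_{b\in H}\|(a,b)\|\le d_a,\qquad M=\max_{a\in G}e(a).
\]
Thus the most frequent color in row $a$ occurs $n-e(a)$ times. As $c_a(1)=f(a)$ and $d>0$, we have $M>0$. The first inequality below is Coppersmith's \cite{BCLR}. The refinement uses the bijectivity of $f$.

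\begin{lemma}\label{Lm:Main}
If $d\le n^2/4$, then $M\le n/2$ and $d\ge M(n-M)$. In the case of equality, a row with $e(a)=M$ has exactly two colors. If $\gcd(M,n)=1$, then $d\ge M(n-M)+M-1$.
\end{lemma}
\begin{proof}
Let $e(a)=M$, and let $r_1=n-M,r_2,\dots$ be the sizes of the color classes in row $a$. If $(x,y)$ and $(ax,y)$ are both good, then $c_a(xy)=c_a(x)$. Hence
\begin{equation}\label{Eq:Copp}
2d\ge|\{(x,y);\;c_a(xy)\ne c_a(x)\}|=n^2-\sum_i r_i^2=2\sum_{i<j}r_ir_j.
\end{equation}
Since $\sum r_i^2\le nr_1$, we get $M\le n/2$. Moreover $d\ge M(n-M)$, with an excess of at least $M-1>0$ if there are three or more colors.

Suppose there are only two colors, $\alpha$ on $X$ and $\beta$ on $Y=G\setminus X$. As $x\mapsto f(ax)$ is a bijection, both $\beta f(Y)$ and $\alpha f(Y)$ are the complement of $\alpha f(X)$. So
\begin{equation}\label{Eq:h}
hf(Y)=f(Y),\qquad\text{where }h=\alpha^{-1}\beta\ne1.
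\end{equation}
The order of $h$ then divides both $M$ and $n$.
\end{proof}

When $M<n/2$, each row $a$ has a majority color $\varphi(a)$, as in \cite{BLR,BCLR}.

\begin{lemma}\label{Lm:Maj}
Suppose that $d\le n^2/4$ and $M<n/2$.
\begin{enumerate}
\item[(i)] The map $\varphi:G\to H$ is a bijection preserving inverses, so $G$ and $H$ have equally many involutions. If $M<n/3$, it is an isomorphism.
\item[(ii)] If $\varphi$ is an isomorphism, then $n>12$ and $d\ge\delta_0(G)$.
\item[(iii)] Otherwise $Q=\{a;\;\varphi(ax)=\varphi(a)\varphi(x)\text{ for all }x\}$ is a subgroup of index at least $3$. It contains every $a$ with $e(a)<n-2M$, and $\dist(\varphi)\le(n-|Q|)(n-2|Q|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{Lm:Rows}(i). For instance, $\varphi(a)=\varphi(b)$ gives $\|(a^{-1}b,1)\|<n$, so $a=b$.

(ii) Identify $H$ with $G$ through $\varphi$, and let $f$ move $\ell\ge2$ points. Each moved point $a$ has $d_a>n/2$, so $\ell<n/2$. If $f$ moves exactly one of $x$ and $ax$, then $c_a(x)\ne a$. Therefore $2\ell(n-\ell)\le\sum e(a)\le n^2/4$, which forces $\ell<n/6$ and $n>12$. If $\ell=2$, use Lemma \ref{Lm:Transp}. If $\ell\ge3$, Lemma \ref{Lm:Count} gives $d\ge9(n-6)>6n-18$.

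(iii) By Lemma \ref{Lm:Rows}, $Q$ is a subgroup containing the stated elements. Since $\varphi$ preserves inverses, a cell with any entry in $Q$ is good for $\varphi$. There are $(n-|Q|)(n-2|Q|)$ other cells, and this number must be positive.
\end{proof}

\begin{lemma}\label{Lm:Comm}
If the numbers of conjugacy classes of $G$ and $H$ differ by $r$, then at least $nr/2$ cells off the diagonal are bad.
\end{lemma}
\begin{proof}
The numbers of commuting ordered pairs differ by $nr$. If exactly one of the pairs $x,y$ and $f(x),f(y)$ commutes, then $(x,y)$ or $(y,x)$ is bad.
\end{proof}

\section{Carries and the case of equality}\label{Sc:Carries}

Let $\eps:G\to\{\pm1\}$ be a homomorphism. For a function $\tau$ on $G$ write
\[
\partial\tau(x,y)=\tau(x)+\eps(x)\tau(y)-\tau(xy).
\]
Let $k\ge2$, and let $\theta$ map $G$ to the integers in $(-k/2,k/2]$. Assume that $\partial\theta\equiv0\pmod k$ and that $\theta$ takes all $k$ values on $\ker\eps$. Then $S=\{x\in\ker\eps;\;\theta(x)=0\}$ is a normal subgroup. The quotient $G/S$ is cyclic of order $k$ if $\eps$ is trivial, and dihedral of order $2k$ otherwise. Given $1\ne s\in S$ with $xsx^{-1}=s^{\eps(x)}$ for all $x$, define the \emph{carry modification}
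\begin{equation}\label{Eq:Carry}
x*y=s^{\sigma(x,y)}xy,\qquad \sigma=\partial\theta/k\in\{0,\pm1\}.
\end{equation}
This is a group operation, because $\sigma(x,y)+\sigma(xy,z)=\sigma(x,yz)+\eps(x)\sigma(y,z)$ and $\sigma$ depends only on cosets of $S$. In column $y$, the proportion of cells with $\sigma\ne0$ is $|\theta(y)|/k$. So the distance between the two tables is
\begin{equation}\label{Eq:CarryDist}
\lfloor k^2/4\rfloor\,n^2/k^2.
\end{equation}
For even $k$, \eqref{Eq:Carry} is Dr\'apal's cyclic construction if $\eps$ is trivial and his dihedral construction otherwise \cite{Dr03}. For odd $k$ it extends Construction 2 of \cite{VW}.

\begin{proposition}\label{Pr:Equality}
Suppose that $d=M(n-M)$. Assume either that $G$ has no central involution, or that $n\in\{4,8,16\}$ and $M=n/2$. Then $H$ is isomorphic to a carry modification of $G$ at distance at most $d$ from $G$.
\end{proposition}
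\begin{proof}
Take $a$, $X$, $Y$, $h$ as in the proof of Lemma \ref{Lm:Main}, and let $\chi$ be the indicator function of $Y$. By equality in \eqref{Eq:Copp}, if $(x,y)$ is bad then $(ax,y)$ is good and $\chi(xy)\ne\chi(x)$. In that case $c_a(xy)f(xy)=f(axy)=c_a(x)f(x)f(y)$. Thus
\[
f(x)f(y)=h^{w(x,y)}f(xy),
\]
where $w(x,y)=0$ on good cells and $w(x,y)=\chi(xy)-\chi(x)=\pm1$ on bad cells. Associativity in $H$ gives
\begin{equation}\label{Eq:Assoc}
f(x)h^{w(y,z)}f(x)^{-1}=h^{w(x,y)+w(xy,z)-w(x,yz)}.
\end{equation}
The last exponent is a sum of some of the increments of $\chi$ around the triangle $x$, $xy$, $xyz$, so it lies in $\{0,\pm1\}$. Choosing $(y,z)$ bad, we find that $f(x)hf(x)^{-1}=h^{\pm1}$.

Hence $N=\langle h\rangle$ is normal, and $x\mapsto f(x)N$ is a homomorphism. By \eqref{Eq:h}, $\chi$ is constant on the cosets of its kernel $f^{-1}(N)$, so the columns indexed by this kernel are good. The kernel is therefore $\langle s\rangle$, where $s=f^{-1}(h)$.

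We claim that there are a homomorphism $\eps:G\to\{\pm1\}$ and a function $\tau:G\to\mathbb R$ with $\tau(1)=0$, both constant on cosets of $\langle s\rangle$, such that:
\begin{enumerate}
\item[(a)] $\partial\tau$ is integer valued, $f(x)f(y)=f(s^{\partial\tau(x,y)}xy)$, and $xsx^{-1}=s^{\eps(x)}$;
\item[(b)] $\tau$ is not integer valued on $\ker\eps$.
\end{enumerate}

\emph{Case $|N|\ge3$.} Define $\eps$ by $f(x)hf(x)^{-1}=h^{\eps(x)}$. The exponents $0,\pm1$ are distinct modulo $|N|$, so \eqref{Eq:Assoc} yields the equation of integers
\[
\eps(x)w(y,z)=w(x,y)+w(xy,z)-w(x,yz).
\]
Averaging over $z$ gives $w=\partial\tau$, where $\tau(x)=\frac1n\sum_zw(x,z)$. Since $w$ does not change sign within a row, $|\tau(x)|=d_x/n<1$. On $\langle s\rangle$ the function $\tau$ is additive, hence zero. So the rows indexed by $\langle s\rangle$ are good as well, $\tau(xs)=\tau(x)$, and (a) follows. If (b) failed, $\tau$ would vanish on $\ker\eps$ and those rows would be good. Then $\tau$ would be constant off $\ker\eps$, giving $w=\partial\tau=0$, which is false.

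\emph{Case $|N|=2$.} Now $s$ and $h$ are central involutions, so row $s$ is good. By hypothesis $n\in\{4,8,16\}$, $|X|=|Y|=n/2$ and $d=n^2/4$. Consider the real algebra with orthonormal basis $v_x$, $x\in G$, and product $v_xv_y=(-1)^{w(x,y)}v_{xy}$. It is associative by \eqref{Eq:Assoc}. The $2$-group $\{\pm v_x\}$ acts on it orthogonally from the left. This action commutes with the symmetric part $B$ of right multiplication by $\sum_yv_y$.

The matrix of that right multiplication has entry $(-1)^{w(x,y)}$ in position $(x,xy)$. Its entries on $X\times X$ and $Y\times Y$ are $1$, and exactly half of the other $n^2/2$ entries are $-1$. Therefore $\langle Bv,v\rangle=\frac n2\langle v,v\rangle$ on the plane spanned by $\sum_Xv_x$ and $\sum_Yv_x$, and $B$ has at least two eigenvalues $\ge n/2$, counted with multiplicity. It cannot have four: as $\operatorname{tr}B^2\le n^2$, the others would vanish, contrary to $\operatorname{tr}B=n$. So the corresponding eigenvectors span an invariant subspace $U$ of dimension $2$ or $3$. The central element $v_s$ fixes $\sum_yv_y$ and $\sum_y v_y^{-1}$, so it acts trivially on the image of $B$, and hence on $U$.

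Suppose $U$ contains an invariant line, on which $v_x$ acts as $\lambda(x)=\pm1$. The line is spanned by $\sum\lambda(x)v_x$, and $B$ acts on it as $\sum\lambda(x)$. Thus $\lambda=-1$ at $\ell\le n/4$ points. Multiplying $f$ by $h$ at these points gives a homomorphism, so $\ell>0$, and $\ell$ is even because $\lambda(xs)=\lambda(x)$. Hence $n\in\{8,16\}$, and Lemma \ref{Lm:Count} gives $d\ge6n-24>n^2/4$, a contradiction.

A real representation of a $2$-group in odd dimension has an invariant line. So $U$ is an irreducible plane. Identify it with $\mathbb C$, and write the action of $v_x$ as $z\mapsto e^{\pi i\tau(x)}z$ or $z\mapsto e^{\pi i\tau(x)}\bar z$, with $0\le\tau(x)<2$ and determinant $\eps(x)$. Then $\partial\tau\equiv w\pmod2$, which gives (a). Irreducibility gives (b).

\emph{Conclusion.} By (a) and (b), $\tau$ induces a homomorphism from $\ker\eps$ onto $\frac1k\Z/\Z$ for some $k\ge2$. If $\eps$ is nontrivial, subtract a multiple of $1-\eps$ from $\tau$ so that the result vanishes at one point outside $\ker\eps$. This does not change $\partial\tau$. The resulting function has values in $\frac1k\Z$, so it equals $\theta/k+u$, with $\theta$ as in \eqref{Eq:Carry} and $u$ integer valued. Now $\partial\tau=\sigma+\partial u$, which says that $f(x)\mapsto s^{u(x)}x$ is an isomorphism from $H$ onto the modification \eqref{Eq:Carry}.

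It remains to compare \eqref{Eq:CarryDist} with $d$. If $|N|=2$ then $d=n^2/4$ and we are done. Otherwise $d=n\sum|\tau(x)|$, and on each coset of $\ker\eps$ the values of $\tau$ modulo $1$ are equidistributed over a set $c+\frac1k\Z/\Z$. Their mean distance to $\Z$ is a concave function of $c\in[0,1/k]$. It is therefore at least its value $\lfloor k^2/4\rfloor/k^2$ at the endpoints.
\end{proof}

\section{Distances up to $n^2/4$}\label{Sc:Quarter}

Lemma \ref{Lm:Transp} and Section \ref{Sc:Constr} show that all distances and types claimed in Theorem \ref{Th:Main} are attained. So $d$ is at most the claimed value. We must show that it is no smaller, and that $H$ has one of the claimed types.

In this section $G$ is not $S_3$, $D_{10}$, $D_{14}$, $A_4$, or of prime order at most $19$. The claimed value is then at most $n^2/4$. If $M<n/2$ and $\varphi$ is an isomorphism, Lemma \ref{Lm:Maj}(ii) finishes the proof. Assume otherwise. Then $n/3\le M\le n/2$, so $d\ge2n^2/9$ by Lemma \ref{Lm:Main}. This exceeds $6n-18$ for $n\ge24$. Hence $n\le23$.

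\subsection{Orders that are not powers of two}

Lemma \ref{Lm:Main} gives the following bounds. Each is $M(n-M)$ at $M=\lceil n/3\rceil$, except for $n=14$ and $n=20$. There this value of $M$ is coprime to $n$ and yields $49$ and $97$, so the minimum occurs at the next value.
\[
\begin{array}{c|ccccccccccc}
n&6&9&10&12&14&15&18&20&21&22&23\\ \hline
d\ge&8&18&24&32&48&50&72&96&98&112&120
\end{array}
\]
These bounds suffice unless $G$ is $C_3\times S_3$ or $C_7\rtimes C_3$.

Let $G$ be one of these two groups. It has no central involution. By Proposition \ref{Pr:Equality} and Lemma \ref{Lm:Four}, the equation $d=M(n-M)$ can hold only if $d=81$ and $H\cong G\cong C_3\times S_3$. Suppose $M=n/3$. Then Lemma \ref{Lm:Maj}(iii) gives $(n-|Q|)n/3\le d\le n^2/4$, so $Q$ has index $3$ and $\dist(\varphi)\le2n^2/9$. As $f$ is closest, $d=M(n-M)$, which we have excluded. The value $M=n/3+1$ is coprime to $n$ and gives $d\ge83$ or $d\ge111$, both too large. So $M\ge n/3+2$. This gives $d\ge108$ for $n=21$, and $d>80$ for $n=18$, as required.

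We turn to the type of $H$. If $M=n/2$ then $d=n^2/4$, so $G\cong C_3\times S_3$, and we have just seen that $H\cong G$. Otherwise $G$ and $H$ have equally many involutions. In the orders at hand, the nonisomorphic pairs with this property are
\begin{gather*}
\{C_9,C_3^2\},\quad\{C_{18},C_6\times C_3\},\quad\{D_{18},D(C_3^2)\},\\
\{C_{12},\Dic_3\},\quad\{C_6\times C_2,A_4\},\quad\{C_{20},\Dic_5\},\quad\{C_{21},C_7\rtimes C_3\}.
\end{gather*}
The first three are in Table \ref{Tb:Main}. For the last four, Lemma \ref{Lm:Comm} gives $d\ge36$, $48$, $120$, $168$, which is too large. Finally, if $G$ is $C_3^2$ or $D(C_3^2)$, then $d=2n^2/9=M(n-M)$, and Proposition \ref{Pr:Equality} and Lemma \ref{Lm:Four} show that $H\not\cong G$.

\subsection{Orders $4$, $8$ and $16$}

It suffices to prove that $M=n/2$. For then $d=n^2/4$, and by Proposition \ref{Pr:Equality} the closest types are exactly those of the carry modifications, which are listed in Subsection \ref{Ss:Two}. The pairs $(n,M)=(8,3)$ and $(16,7)$ give $d\ge17$ and $d\ge69$ by Lemma \ref{Lm:Main}. Only $n=16$, $M=6$ remains.

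Regarding $f$ as a map $f^{\mathrm{op}}$ between the opposite groups changes neither $d$ nor the types. We may thus assume from the outset that $M(f^{\mathrm{op}})\le M$. Consider the subgroup $Q_0=\{a;\;e(a)=0\}$ of $Q$. The colors $f(x)^{-1}f(xy)$ of $f^{\mathrm{op}}$ depend only on $y$ and $Q_0x$, so $|Q_0|$ divides $M(f^{\mathrm{op}})$. If $|Q_0|\ge4$, then $M(f^{\mathrm{op}})\le4$, and Lemma \ref{Lm:Maj} gives $d\ge72$. Hence $|Q_0|\le2$.

We have $|Q|\le4$ and $e\ge4$ outside $Q$. On $Q\setminus Q_0$ we have $e\ge3$ by Lemma \ref{Lm:Rows}(iii), since $\varphi$ preserves orders on $Q$. Therefore
\[
\sum_x\min\{e(x),4\}\ge64-|Q|-3|Q_0|\ge54.
\]
Fix a cell $(a,b)$ that is bad for $\varphi$. By associativity, for every $x$ one of $(b,x)$, $(a,bx)$, $(ab,x)$ is bad for $\varphi$. So two of $e(x)$, $e(bx)$, $e(abx)$ have sum at least $16-6=10$. Summing over $x$ gives $3\sum_x\max\{e(x)-4,0\}\ge32$. Hence $d\ge\sum e(x)\ge54+11>64$, a contradiction.

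\section{Stubborn cases}\label{Sc:Stubborn}

For the ten remaining groups, $\delta(G)$ exceeds $n^2/4$. We will use the following observation. The difference of two permutations of $\Z_p$ has sum zero, so it cannot take exactly two values.

\subsection{Prime order}

Let $G=H=\Z_p$ with $5\le p\le19$, and let $m=\min_{x\ne0}d_x$. Lemma \ref{Lm:Rows} gives $m\ge3$, so $d\ge3(p-1)$. This settles $p=5$ and $p=7$. Let $p\ge11$, and suppose that $d<6p-18$.

\emph{Case $m\ge5$.} The numbers $t_x=d_x-5\ge0$, $x\ne0$, have sum at most $p-14$, so $p\in\{17,19\}$. By Lemma \ref{Lm:Rows}(i), no cell $(x,-x)$ is bad, and hence $t_x=t_{-x}$. By parity $\sum t_x\le p-15\le4$, and each $t_x\le(p-15)/2$. A bad cell has $t_x+t_y+t_{x+y}\ge p-15$, so two of its entries have $t>0$. Thus $d\le3\cdot4^2<5(p-1)$, which is absurd.

\emph{Case $m\in\{3,4\}$.} After rescaling both groups, $d_1=m$ and $f(1)=1$. The function $g(x)=f(x)-x$ has the same bad cells as $f$. It is constant on each of $m$ arcs of the cycle $\Z_p$, with different values on adjacent arcs. So $f$ rearranges these arcs, and no arc keeps its successor. For $m\le4$ this forces their cyclic order to be reversed, as noted in \cite{Vo}. When $m=4$, let the arcs have lengths $\ell_1,\dots,\ell_4$, starting with the arc containing $0$ and $1$. The values of $g$ on them are
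\begin{equation}\label{Eq:Arcs}
0,\qquad\ell_3+\ell_4,\qquad\ell_4-\ell_2,\qquad-\ell_2-\ell_3.
\end{equation}
Thus two opposite arcs have the same value exactly when the other two have the same length.

Call the nonempty fibers of $g$ \emph{levels}. There are three or four. Each has at most $p-3$ points, since otherwise $f$ is a transposition, contrary to Lemma \ref{Lm:Transp}. We show that
\begin{equation}\label{Eq:Claim}
d_x\ge5\text{ for all }x\ne0,\pm1,\text{ with equality for at most $2m$ values of $x$.}
\end{equation}
This gives the contradiction $d\ge2m+6(p-3)-2m=6p-18$. Take $2\le|x|<p/2$.

\emph{Rows with $g(x)=0$.} Here $d_x$ is the sum of $|(Y+x)\setminus Y|$ over the levels $Y$. An arc of length $\ell$ contributes $\min\{\ell,p-\ell,|x|\}$. By rescaling, any set with $2\le|Y|\le p-2$ contributes $1$ for at most one pair $\pm x$.
\begin{itemize}
\item If $m=3$, at most one arc is a single point and the longest has at least four points. So $d_x\ge5$, with equality only if $x=\pm2$ and some level is a single point.
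\item If $m=4$ and there are three levels, two of them are arcs of equal length at least $2$. So $d_x\ge5$, with equality for at most one pair $\pm x$.
\item If there are four levels, at most two are single points. So $d_x\ge6$.
\end{itemize}

\emph{Rows with $g(x)=v\ne0$.} Draw an arrow $Y\to Y'$ between levels if some good cell $(x,y)$ has $y\in Y$ and $x+y\in Y'$. An arrow raises $g$ by $v$, so the arrows form disjoint paths. Each arrow accounts for at most $\min\{|Y|,|Y'|\}$ good cells. If no two arrows meet, then $d_x>p/2>5$.

A path $Y_0\to Y_1\to Y_2\to Y_3$ is impossible. Indeed, the two pairs of opposite values in \eqref{Eq:Arcs} have equal sums, so $Y_0$ would be opposite $Y_3$. The triples $(Y_0,Y_1,Y_2)$ and $(Y_1,Y_2,Y_3)$ would then have opposite cyclic orientations, whereas translation by $x$ preserves orientation.

So assume that the arrows are $Y_0\to Y_1\to Y_2$. Then
\[
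p-d_x\le\min\{|Y_0|,|Y_1|\}+\min\{|Y_1|,|Y_2|\}\le\tfrac23(|Y_0|+|Y_1|+|Y_2|).
\]
With four levels the three sizes are not all equal, so the last inequality is strict and $d_x>(p+2)/3$. Thus $d_x\ge6$ for $p\ge13$. For $p=11$ we get $d_x\ge5$, and there are only $8=2m$ rows to consider.

With three levels, $\sum g=0$ forces $|Y_0|=|Y_2|=b$, say, so $d_x\ge\max\{p-2b,4b-p\}$. This bound is at least $6$ unless $(p,b)$ is $(11,3)$, $(11,4)$ or $(13,4)$, when it is $5$. In those cases no level is a single point, and $d_x=5$ requires one of $Y_0+x$ and $Y_1$ to contain the other. Their sizes differ by at most $2$, so by Cauchy--Davenport this happens for at most three $x$ for a given $v$. The three values of $g$ determine $v$ up to sign, so there are at most six such rows. This proves \eqref{Eq:Claim}.

\subsection{The groups $S_3$, $D_{10}$ and $D_{14}$}

Let $G=D(\Z_p)$ with $p\in\{3,5,7\}$. Let $P$ be the set of rotations and $R$ the set of reflections. It suffices to prove that $d\ge12$, $40$, $72$, respectively, if $H$ is cyclic, and that $d\ge12p-20$ if $H=G$.

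\emph{Case $H=\Z_p\times\Z_2$.} At least $p-1$ of the cells $(t,t)$, $t\in R$, are bad. If $x$, $y$ do not commute, the cells $(x,y)$ and $(y,y^{-1}xy)$ have the same product and cannot both be good. The map from the first cell to the second permutes the $p$ cells of $R\times R$ with a given product in $P\setminus\{1\}$. It also permutes the $2p-2$ noncommuting cells with a given product in $R$. At least half of each of these sets is therefore bad. So the number of bad cells outside $P\times P$ is at least
\[
(p-1)+(p-1)\frac{p+1}2+p(p-1)=12,\ 36,\ 72.
\]
For $p=5$ we need four more. If $f$ is not a homomorphism on $P$, each nonidentity row of $P\times P$ supplies one. Otherwise we may write $f(x,0)=(x,0)$ and $f(x,1)=(g(x),1)$. The good cells of $P\times R$, $R\times P$ and $R\times R$ are then given by
\[
g(x+y)=x+g(y),\qquad g(x-y)=g(x)+y,\qquad x-y=g(x)+g(y).
\]
If $g(x)=\pm x+c$, two of these equations fail $20$ times each. If not, the first two fail at least $12$ times each by Lemma \ref{Lm:Rows}(iii), and the third at least $16$ times by the count above.

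\emph{Case $H=G$.} Let $f$ send $j$ rotations to reflections, and hence $j$ reflections to rotations.

Suppose $j\ge2$. By Lemma \ref{Lm:Rows}, four rows have $d_a\ge p+1$, and $|K|\le2$. Every row outside $K$ has $d_a\ge4$. This needs comment only when $a$ and $f(a)$ are both rotations. Then neither $p$-cycle of $a$ is mapped onto a cycle of $f(a)$, so each contains at least two bad steps. Hence $d\ge4(p+1)+4(2p-6)=12p-20$.

Suppose $j=1$, and let $a\in P$, $t\in R$ be the two elements concerned. Applying Lemma \ref{Lm:Count} to $f$ modulo $P$ gives $12p-24$ bad cells with exactly one entry in $\{a,t\}$. The cells $(a,a)$ and $(t,t)$ are also bad. Since $f(a)$ and $f(t)$ do not commute, one of $(a,t)$, $(at,a)$ is bad, and so is one of $(t,a)$, $(a,ta)$.

Suppose $j=0$, and write $f(x,i)=(g_i(x),i)$. Then $d=\dist(g_0)+3b$, where $b$ counts the pairs with $g_1(x+y)\ne g_0(x)+g_1(y)$. If $g_0$ is linear, then $g_1-g_0$ is not constant, so it takes at least three values and $b\ge4p-6$. If $g_0$ is not linear, then $\dist(g_0)\ge3(p-1)$, and we are done if $b\ge3(p-1)$. By Lemma \ref{Lm:Rows}(iii), this holds unless $g_1$ is affine. In that case $b=p\ell$, where $g_0$ differs from the linear part of $g_1$ at $\ell$ points. Only $\ell=2$ remains, and then $d\ge(6p-18)+6p$ by Lemma \ref{Lm:Transp}.

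\subsection{The group $A_4$}

We show that $d\ge48$, with strict inequality if $H\not\cong A_4$. By Lemma \ref{Lm:Rows}(iii), each row outside $K$ has $d_a\ge3$. Moreover, $d_a\ge8$ if $a$ and $f(a)$ have orders $2$ and $3$ in either arrangement, $d_a\ge6$ if $f(a)$ has order $4$, and $d_a\ge4$ if $f(a)$ has order $6$.

\emph{Case $H$ abelian.} Lemma \ref{Lm:Comm} gives $48$ bad cells off the diagonal. Some diagonal cell is bad too, since $A_4$ has nine squares and $H$ has at most six.

\emph{Case $H=D_{12}$.} At least four of the seven involutions have preimages of order $3$. If $|K|\le3$, then $d\ge4\cdot8+2\cdot4+3\cdot3=49$. If $|K|=4$, every coset of $f(K)$ contains an involution, so $d\ge8\cdot8$.

\emph{Case $H=\Dic_3$.} The elements of orders $4$ and $6$ contribute at least $44$, and $|K|\le3$. If $|K|\le2$, two more rows contribute at least $6$. If $K=\langle b\rangle$ has order $3$, let $f(a)$ be the central involution. The commutator of $(a,f(a))$ and $(b,f(b))$ is a nonidentity element of $G\times1$, so $2d_a\ge12$. In both cases $d\ge50$.

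\emph{Case $H=A_4$.} Let $f$ send $j$ involutions to elements of order $3$. Suppose $j\ge2$. If $|K|\le2$ then $d\ge4\cdot8+6\cdot3$. Otherwise $|K|=3$, the involutions lie in distinct cosets of $K$, and $d\ge6\cdot8$.

Suppose $j\le1$, and let $\pi:A_4\to\Z_3$ be an epimorphism. The numbers of points where $\pi f$ differs from $\pi$ and from $-\pi$ add up to $8+3j\le11$. After composing $f$ with an automorphism, $g=\pi f-\pi$ has support $W$ of size $\ell\le5$. Also $\ell\ne1$, since $\sum g=0$. Count the cells with $x,y\in W$ and $g(x)=g(y)$, and then those with $x,xy\in W$ and $g(x)\ne g(xy)$. The total is $\ell^2$, and each such cell is bad unless all its entries are in $W$. By Lemma \ref{Lm:Count},
\[
d\ge3\ell(12-2\ell)+3T+\ell^2-2T\ge\ell(36-5\ell)>48\qquad\text{for }2\le\ell\le5.
\]

Finally let $\ell=0$. Write $A_4=\mathbb F_4\times\Z_3$ with $(x,i)(y,j)=(x+\zeta^iy,i+j)$, where $\zeta$ has order $3$. Then $f(x,i)=(L_ix+c_i,i)$ with $c_0=0$, where each $L_i$ is of one of two kinds, $x\mapsto\lambda x$ or $x\mapsto\lambda x^2$. In the $4\times4$ block $(i,j)$, the good cells are given by
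\[
(L_{i+j}-L_i)x+(L_{i+j}\zeta^i-\zeta^iL_j)y=c_i+\zeta^ic_j-c_{i+j}.
\]
If both kinds occur, they both occur among $L_i$, $L_j$, $L_{i+j}$ in six blocks. The left side is not identically zero there, so $d\ge6\cdot8$. If only one kind occurs, each coefficient map is zero or invertible, so a block with a bad cell has at least $12$. It remains to find four such blocks. If the $L_i$ are not all equal, the first coefficient is nonzero in at least four blocks. If they are equal and of the second kind, the second coefficient is nonzero in six. If they are equal and of the first kind, the blocks with $i=0$ or $j=0$ are good, and each of the other four is good if and only if $c_2=\zeta^2c_1$. As $d>0$, all four are bad.

\section{Constructions}\label{Sc:Constr}

This section uses only Lemma \ref{Lm:Transp} and formulas \eqref{Eq:Carry} and \eqref{Eq:CarryDist}.

We first explain how to read off the type of a carry modification. If $\eps$ is trivial, choose $t$ with $\theta(t)=1$. Then $G$ is determined by $S$, the action of $t$ on $S$, and the element $z=t^k\in S$. If $\eps$ is nontrivial, choose $a,b\notin\ker\eps$ with $\theta(a)=1$ and $\theta(b)=0$, and put $t=ab$. Then $G$ is determined by the two extensions $A=\langle S,a\rangle$ and $B=\langle S,b\rangle$ of $S$, together with $z=t^k$.

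The modification \eqref{Eq:Carry} preserves $a^2$, $b^2$, $ab$ and all products with a factor in $S$. The carries in the $k$th power of $t$ add up to $1$. So \emph{its only effect on these data is to replace $z$ by $sz$}. As $s$ runs through the subgroup $\{s\in S;\;xsx^{-1}=s^{\eps(x)}\text{ for all }x\}$, we obtain a \emph{family} of tables, any two of which are modifications of each other.

\subsection{Orders that are not powers of two}

For $k=3,5,7$ the distance \eqref{Eq:CarryDist} is $2n^2/9$, $6n^2/25$, $12n^2/49$. If $G$ is abelian, $\eps$ is trivial and $k$ is coprime to $|S|$, all members of the family are isomorphic to $G$. This gives the entries of Table \ref{Tb:Main} for $C_6$, $C_{12}$, $C_6\times C_2$, $C_{15}$, $C_{21}$ with $k=3$, for $C_{10}$ with $k=5$, and for $C_{14}$ with $k=7$.

For $D_{12}$ and $\Dic_3$ take $k=3$ and let $S$ be the center. Replacing $a$ by $sa$ shows that the two members are isomorphic. With $k=3$, the groups $C_9$, $C_{18}$, $D_{18}$ give the families
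\[
\{\un{C_9},\,C_3^2\},\qquad\{\un{C_{18}},\,\un{C_6\times C_3}\},\qquad\{\un{D_{18}},\,D(C_3^2)\}.
\]
Here and below, a type is underlined if it occurs more than once. The entry for $C_3\times S_3$ comes from the next lemma.

\begin{lemma}\label{Lm:Four}
Every carry modification of $C_3^2$ is cyclic, and every one of $D(C_3^2)$ is dihedral. The group $C_7\rtimes C_3$ has none. Those of $C_3\times S_3$ exist, are at distance $81$, and are isomorphic to $C_3\times S_3$.
\end{lemma}
\begin{proof}
If $\eps$ is trivial, $s$ must be central. This disposes of $C_7\rtimes C_3$. In the first two groups it follows that $\ker\eps=C_3^2$ and $k=3$, so $t$ acquires order $9$. Let $G=C_3\times S_3$. If $\eps$ were nontrivial, $s$ would generate the derived subgroup, but $C_6$ has no dihedral quotient of order at least $4$. So $s$ generates the center, $k=2$ and $S=C_3^2$. The modified extension of $S$ splits and has the same action, so it is isomorphic to $G$.
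\end{proof}

Transpositions account for the entries with $H\cong G$ and $\delta(G)=\delta_0(G)$. The three remaining examples are taken from \cite{VW}. The tables of $D(\Z_p)$ and $\Z_p\times\Z_2$ differ in $2p(p-1)$ cells, which is $12$ for $p=3$ and $40$ for $p=5$. The permutation $(1\ 2)(5\ 6)$ of $\Z_7$ has three bad cells in each nonzero row.

\subsection{Orders $4$, $8$ and $16$}\label{Ss:Two}

Here $k$ is even, so every modification is at distance $n^2/4$. We list all families. The only one of order $4$ is $\{C_4,C_2^2\}$.

Let $n=8$. For trivial $\eps$, the subgroup $S=C_2$ gives $\{C_8,C_4\times C_2\}$. According as $t$ acts trivially or not, $S=C_4$ gives $\{\un{C_8},\un{C_4\times C_2}\}$ or $\{D_8,Q_8\}$, and $S=C_2^2$ gives $\{\un{C_4\times C_2},C_2^3\}$ or $\{\un{D_8}\}$. For nontrivial $\eps$ we have $S=C_2$. The family is $\{C_2^3,D_8\}$, $\{C_4\times C_2,D_8\}$ or $\{C_4\times C_2,Q_8\}$, according as none, one or both of $A$, $B$ are cyclic.

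Let $n=16$ and let $\eps$ be trivial. We run through the groups $S$ and the conjugacy classes of elements of order dividing $k$ in $\mathrm{Out}(S)$. The members of a family correspond to the elements $z\in S$ that are fixed by $t$ and act on $S$ as $t^k$ does. Generators not mentioned are fixed.
{\small
\[
\begin{array}{l|l}
S&\text{action of $t$: family}\\ \hline
C_2&\text{trivial: }1,5\\
C_4&\text{trivial: }\un1,2,5;\quad\text{inversion: }4,6\\
C_2^2&\text{trivial: }\un5,10;\quad\text{nontrivial: }3,6\\
C_8=\langle u\rangle&\text{trivial: }\un1,\un5;\quad u\mapsto u^3\text{: }\un8;\quad u\mapsto u^5\text{: }\un6;\quad\text{inversion: }7,9\\
C_4\times C_2=\langle u\rangle\times\langle v\rangle&\text{trivial: }\un2,\un5,\un{10};\quad\text{inversion: }\un4,11,12;\\
&u\mapsto uv\text{: }\un3,\un4;\quad v\mapsto u^2v\text{: }\un6,\un{13}\\
C_2^3&\text{trivial: }\un{10},14;\quad\text{nontrivial: }\un3,\un{11}\\
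D_8&\text{inner: }11,13;\quad\text{outer: }7,8\\
Q_8&\text{inner: }12,13;\quad\text{outer: }8,9
\end{array}
\]
}

Now let $n=16$ and let $\eps$ be nontrivial, so that $|S|\le4$. The roles of $A$ and $B$ are symmetric. If $S=C_4$ and $A$ is abelian, the two members correspond to the two extensions to $A$ of the action of $b$ on $S$. In the other cases displayed, $z$ runs through all of $S$.
{\small
\[
\begin{array}{l|lll}
S&\multicolumn{3}{l}{(A,B)\text{: family}}\\ \hline
C_2&(C_2^2,C_2^2)\text{: }7,11&(C_2^2,C_4)\text{: }3,8&(C_4,C_4)\text{: }4,9\\
C_4&(D_8,D_8)\text{: }\un7,\un{11}&(D_8,Q_8)\text{: }\un8,\un{13}&(Q_8,Q_8)\text{: }\un9,\un{12}\\
&(C_8,D_8)\text{: }7,8&(C_8,Q_8)\text{: }8,9&(C_8,\text{abelian})\text{: }5,6\\
&(C_4{\times}C_2,D_8)\text{: }11,13&(C_4{\times}C_2,Q_8)\text{: }12,13&(C_4{\times}C_2,C_4{\times}C_2)\text{: }10,13\\
C_2^2\text{, central}&a^2=b^2=1\text{: }\un{11},14&a^2\ne b^2=1\text{: }\un3,10,11\\
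&a^2=b^2\ne1\text{: }\un4,10,12&1\ne a^2\ne b^2\ne1\text{: }2,3,\un4
\end{array}
\]
}
If $S=C_2^2$ is not central, we may assume that $B=D_8$ and $b^2=1$. Each member is then a split extension of the centralizer of $S$, which is $C_2^3$ or $C_4\times C_2$, by an involution acting nontrivially on $S$. So it has type $11$ or $13$, and no new pair arises.

The pairs of types that share a family are exactly those recorded in Table \ref{Tb:Main}. This completes the proof of Theorem \ref{Th:Main}.

\end{document}
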